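\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{Simple Spanning Tree Sampling in Broadcast Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Anari and Haqi that a weighted random
spanning tree can be sampled in polylogarithmically many rounds of the Broadcast
Congested Clique. For integer weights at most $U$ and total variation error $\eps$,
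our algorithm takes $O(\log(n/\eps)\log(nU))$ rounds in the worst case. The earlier
proof combines an entropy contraction theorem for strongly Rayleigh distributions
with a distributed spectral sparsifier. We need neither: one coupling bounds the
mixing time, and a multiplicative weights rule finds the edge sampling probabilities.
\end{abstract}

\section{Introduction}

A connected graph with edge weights $w_e$ carries a natural distribution on its
spanning trees,
\[
  \mu(T)\propto\prod_{e\in T}w_e .
\]
Samples from $\mu$ are used to build sparsifiers \cite{KS18} and to round relaxations
of the Traveling Salesperson Problem \cite{KKO21}. On a single machine, the random
walk samplers of Broder, Aldous and Wilson \cite{Bro89,Ald90,Wil96} were eventually
followed by algorithms running in almost linear \cite{Sch18} and nearly linear
\cite{ALOVV21} time.

In the distributed version of the problem, each vertex is a machine that sees only
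its own edges. The Congested Clique lets every machine send $O(\log n)$ bits to every
other machine in each round. The Broadcast Congested Clique (BCC) \cite{DKO14} adds
the requirement that all recipients get the same bits. Pemmaraju, Roy and Sobel
\cite{PRS25} obtained a sublinear, but still polynomial, round bound in the first
model. Anari and Haqi \cite{AH26} then showed that
$\log(1/\eps)\log(nU)\log^{O(1)}n$ rounds suffice in both.

\subsection{Our Contribution}

We prove the theorem of Anari and Haqi from classical facts about spanning trees,
and obtain an explicit round bound.

\begin{theorem}[\textbf{Main Result}]\label{thm:main}
Let $G=(V,E,w)$ have $n\ge2$ vertices and integer weights $0\le w_e\le U$, with at
least one spanning tree of positive weight, and let $0<\eps\le1/2$. There is a BCC
algorithm that always outputs a spanning tree of $G$, always stops within
\[
  O\bigl(\log(n/\eps)\,\log(nU)\bigr)
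\]
rounds, and whose output distribution $\mu'$ satisfies $\dTV(\mu,\mu')\le\eps$.
The same algorithm runs in the Congested Clique.
\end{theorem}

Logarithms are in base $2$. Since $\log(n/\eps)\le2\log(1/\eps)\log n$, the round
bound is $O(\log(1/\eps)\log(nU)\log n)$. This gives the main theorem of \cite{AH26}
for all weights and for arbitrarily small $\eps$.

As in \cite{AH26}, we repeatedly add a sparse random edge set $Z$ to the current tree
and draw a new tree inside the union. Call the \emph{score} of an edge $e\notin Z$
its probability of appearing in a random maximal forest of $Z+e$, suitably weighted.
The proof consists of two observations.
\begin{enumerate}
\item If every edge has expected score at most $1/4$, then one step halves the
  expected distance between two coupled trees.
\item For any priorities on the edges, the vertices can each sample $O(1)$ edges in
  expectation so that the priority-weighted \emph{average} score is small. Raising
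  the priorities of edges with high scores turns this into a bound for \emph{every}
  edge.
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{AH26}, whose proof has four parts. The spectral sparsifier
of Forster and de Vos \cite{FdV22} supplies estimates of the edge marginals. An
orientation algorithm spreads these estimates evenly over the machines. An isotropic
transformation splits each edge into many copies. Finally, mixing follows from the
theorem of Anari, Liu and Vuong \cite{ALV22}, which rests on entropic independence,
an average-case local-to-global principle, and concentration of marginals under
random restrictions. Our first observation replaces the last part, and our second
replaces the other three. In particular, we never estimate the marginals of $\mu$
and never show that $Z$ approximates $G$ spectrally.

Several of our ingredients are borrowed. Resampling inside a random superset is
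known as domain sparsification \cite{AD20,ALV22}. Our version, with independent
inclusions and compensating weights, is the field dynamics of Chen, Feng, Yin and
Zhang \cite{CFYZ21} applied to the complement of the tree. The monotone coupling
comes from Feder and Mihail \cite{FM92}, and couplings of conditional distributions
have been used before to contract down-up walks, for example by Chen and Feng
\cite{CF24}. The update of priorities is the multiplicative weights method
\cite{AHK12}, used much as in Clarkson's algorithm for linear programming
\cite{Cla95}. Giving each vertex a constant budget follows the $k$-out sampling
studied by Holm et al.\ \cite{HKTZZ19}. In Lemma~\ref{lem:average}, the comparison
of unsampled with sampled edges is an idea used by Cohen et al.\ \cite{CLMMPS15}
for leverage scores, and the charging argument is that of Chiba and Nishizeki
\cite{CN85}.

\section{Preliminaries}

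This section fixes the model, recalls the monotone coupling of random forests, and
defines the walk. We delete all edges of weight zero, so $G$ is a connected simple
graph with positive weights. We write $A+e$ and $A-e$ for $A\cup\{e\}$ and
$A\setminus\{e\}$.

\subsection{Congested Clique and Broadcast Congested Clique}

\begin{definition}[Broadcast Congested Clique]
There is one machine for each vertex of $V=\{1,\dots,n\}$. It starts with $n$, $U$,
$\eps$, and the incident edges with their weights. In each synchronous round, every
machine sends one message of $O(\log n)$ bits, which all machines receive. Local
computation, including private random sampling, is free.
\end{definition}

A BCC algorithm is also a Congested Clique algorithm. As in \cite{AH26}, the output
tree is produced at machine $1$; Remark~\ref{rem:all} shows how every machine can
obtain it. To \emph{announce} an edge is to broadcast its endpoints and weight,
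which takes $O(\log(nU))$ bits.

\begin{lemma}\label{lem:initial}
In $O(\log(nU))$ rounds, the machines can deterministically agree on a spanning tree
$T_0$, all of whose edges have been announced.
\end{lemma}

\begin{proof}
Use Bor\r{u}vka's method, starting from the empty forest. In each phase, every vertex
with an edge leaving its component announces one such edge. All machines add these
edges in a fixed order, skipping those that close a cycle. The number of components
at least halves until it reaches one. So $\lceil\log n\rceil$ phases of
$O(\log(nU)/\log n)$ rounds suffice.
\end{proof}

\subsection{Random Forests and Monotone Coupling}

Given positive edge weights $c$ and a set $A\subseteq E$, let $\mu_{A,c}$ be the
distribution on maximal forests $F$ of $(V,A)$ with
$\mu_{A,c}(F)\propto\prod_{e\in F}c_e$. Thus $\mu=\mu_{E,w}$. For $e\in A$, put
\[
  \ell_e(A)=\P_{F\sim\mu_{A,c}}[e\in F],
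\]
where $c$ will be clear from context. We use two textbook results; see
\cite[Chapters 4 and 10]{LP16}.
\begin{itemize}
\item \emph{Negative correlation} (Kirchhoff's formula and Rayleigh monotonicity).
  In any weighted multigraph, the random maximal forest satisfies
  $\P[e,f\in F]\le\P[e\in F]\,\P[f\in F]$ for distinct edges $e,f$.
\item \emph{Strassen's theorem.} If random subsets $X,X'$ of a finite set satisfy
  $\E g(X)\le\E g(X')$ for every increasing function $g$, then they can be coupled
  so that $X\subseteq X'$.
\end{itemize}
The next lemma is also classical. We include its proof for completeness.

\begin{lemma}[Feder and Mihail \cite{FM92}]\label{lem:monotone}
If $A\subseteq B\subseteq E$, then $F_A\sim\mu_{A,c}$ and $F_B\sim\mu_{B,c}$ can be
coupled so that $F_B\cap A\subseteq F_A$. In particular, $\ell_e(B)\le\ell_e(A)$
for every $e\in A$.
\end{lemma}

\begin{proof}
Abbreviate the events $e\in F$ and $e\notin F$ by $e$ and $\bar e$. We first show
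that in any weighted multigraph, if $\P[e]>0$ and $g=g(F)$ is increasing and does
not depend on the edge $e$, then
\begin{equation}\label{eq:fm}
  \E[g\mid e]\le\E[g].
\end{equation}
Induct on the number of edges. If the event $e$ determines the forest, say as $F_0$,
then negative correlation forces $F\supseteq F_0-e$ always, and \eqref{eq:fm}
follows. Otherwise, since $|F|$ is constant,
$\sum_f\operatorname{Cov}(g,\mathbf 1_f\mid e)=0$. So some edge $f$ with
$0<\P[f\mid e]<1$ has $\E[g\mid e,f]\ge\E[g\mid e,\bar f]$. Since
$\P[f\mid e]\le\P[f]$,
\[
  \E[g\mid e]\le\P[f]\,\E[g\mid e,f]+\P[\bar f]\,\E[g\mid e,\bar f]
  \le\P[f]\,\E[g\mid f]+\P[\bar f]\,\E[g\mid\bar f]=\E[g].
\]
The second inequality is the induction hypothesis with $f$ contracted or deleted.

Couplings compose, so it suffices to prove the lemma for $A=B-e$. If $e$ is a bridge
of $(V,B)$, take $F_A=F_B-e$. If not, $F_A$ is distributed as $F_B$ given $\bar e$.
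Then \eqref{eq:fm} yields $\E g(F_B-e)\le\E g(F_A)$ for all increasing $g$, and
Strassen's theorem applies.
\end{proof}

\subsection{Complement Down-Up Walk}

\begin{definition}\label{def:sample}
A \emph{sample} is a random pair $(N,Z)$, where $N=(N_e)_{e\in E}$ is a vector of
positive integers and, given $N$, the set $Z$ contains each edge $e$ independently
with probability $1/N_e$. Its \emph{weights} and \emph{scores} are
\[
  c_e=N_ew_e,\qquad
  x_e=\begin{cases}\ell_e(Z+e)&\text{if }e\notin Z,\\ 0&\text{if }e\in Z,\end{cases}
\]
where $\ell_e$ is computed with the weights $c$. A \emph{step} from a spanning tree
$T$ takes a sample independent of $T$ and draws $T'\sim\mu_{Z\cup T,\,c}$.
\end{definition}

\begin{lemma}\label{lem:stationary}
If $T\sim\mu$, then $T'\sim\mu$.
\end{lemma}

\begin{proof}
Condition on $N$. For a spanning tree $S\subseteq X\subseteq E$,
\[
  \P[T=S,\ Z\cup T=X]
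  =\mu(S)\prod_{e\in S}N_e\;\cdot\;
   \prod_{e\in X}\frac1{N_e}\prod_{e\notin X}\Bigl(1-\frac1{N_e}\Bigr).
\]
For fixed $X$, this is proportional to $\prod_{e\in S}c_e$. Hence, given $N$ and
$Z\cup T=X$, both $T$ and $T'$ have law $\mu_{X,c}$.
\end{proof}

\section{Distributed Sampling Algorithm}

Three things are needed to run the walk in BCC:
\begin{enumerate}
\item a condition on the sample that guarantees fast mixing
  (Proposition~\ref{prop:mixing});
\item a distributed procedure whose sample meets the condition
  (Proposition~\ref{prop:scores});
\item a bound on the number of edges each machine announces
  (Lemma~\ref{lem:load}).
\end{enumerate}

\begin{proposition}\label{prop:mixing}
Suppose a sample satisfies $\E x_e\le1/4$ for every $e\in E$. Starting from any
spanning tree $T_0$, take $R$ steps using independent copies of the sample. The law
of the resulting tree $T_R$ is within total variation distance $n2^{-R}$ of $\mu$.
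\end{proposition}

\begin{proof}
We couple steps from two trees $S$ and $T$ that use the same sample $(N,Z)$. Let
$H=Z\cup S\cup T$ and draw $F\sim\mu_{H,c}$. Applying Lemma~\ref{lem:monotone}
twice, draw $S'\sim\mu_{Z\cup S,\,c}$ and $T'\sim\mu_{Z\cup T,\,c}$, conditionally
independent given $F$, so that
\[
  F\cap(Z\cup S)\subseteq S',\qquad F\cap(Z\cup T)\subseteq T'.
\]
Put $D=(S\triangle T)\setminus Z$. An edge of $F\setminus D$ lies in $Z$ or in
$S\cap T$, and therefore in $S'\cap T'$. The trees $F,S',T'$ all have $n-1$ edges,
so $|S'\setminus T'|\le|F\cap D|$. By Lemma~\ref{lem:monotone} again,
\[
  \E\bigl[\,|S'\setminus T'|\bigm|N,Z\bigr]
  \le\sum_{e\in D}\ell_e(H)\le\sum_{e\in D}\ell_e(Z+e)
  =\sum_{e\in S\triangle T}x_e .
\]
Averaging over the sample gives
$\E|S'\setminus T'|\le\frac14|S\triangle T|=\frac12|S\setminus T|$.

Now iterate this coupling from $T_0$ and $S_0\sim\mu$. Then $S_R\sim\mu$ by
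Lemma~\ref{lem:stationary}, and
$\P[S_R\ne T_R]\le\E|S_R\setminus T_R|\le n2^{-R}$.
\end{proof}

To produce such a sample, we give each edge a priority $y_e$. Every vertex samples
edges roughly in proportion to their priorities, and an edge that was missed has its
priority raised according to its score.

\begin{algo}[Sampling with priorities]\label{alg:sample}
Let $J=16\lceil\log n\rceil$, and set $y_e=1$ for all $e\in E$. Repeat the following
\emph{stage} $J$ times.
\begin{enumerate}
\item Each vertex $v$ broadcasts $Y_v=\bigl\lfloor\sum_{e\ni v}y_e\bigr\rfloor$.
\item For each edge $e=uv$, set
  \[
    N_e=\Bigl\lceil\frac{\min(Y_u,Y_v)}{32\,y_e}\Bigr\rceil .
  \]
  The \emph{owner} of $e$ is the endpoint attaining the minimum, with ties broken by
  identifier.
\item Each edge $e$ is announced by its owner with probability $1/N_e$,
  independently. Let $Z$ be the set of these edges.
\item Replace each $y_e$ by $(1+x_e)\,y_e$, where $x_e$ is the score of $e$ for
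  $(N,Z)$.
\end{enumerate}
Return the pair $(N,Z)$ of one of the $J$ stages, chosen uniformly and independently.
\end{algo}

Scores lie in $[0,1]$, so $1\le y_e\le2^J$ and $1\le Y_v\le n2^J=n^{O(1)}$. In
particular, $Y_v$ fits in $O(\log n)$ bits and $N_e\ge1$.

The numbers $y_e,N_e,x_e$ are never sent, because \emph{any machine that knows $e$
and $w_e$ can compute them from the broadcasts}. This follows by induction on the
stage. The value $N_e$ is determined by $y_e$ and the $Y_v$. The edges of $Z$ have
been announced, so the machine can likewise compute $c_f=N_fw_f$ for each $f\in Z$.
These weights and $c_e$ determine $x_e$, and hence the next value of $y_e$. Thus the
endpoints of an edge can always track it, and everyone can once it is announced.

\begin{lemma}\label{lem:average}
In each stage, conditionally on the earlier stages,
$\sum_ey_e\,\E x_e\le\frac1{16}\sum_ey_e$.
\end{lemma}

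\begin{proof}
For the analysis, draw $F\sim\mu_{Z,c}$. For $A\subseteq E-e$ we have
$\P[Z=A]=(N_e-1)\,\P[Z=A+e]$, so
\[
  \E x_e=(N_e-1)\sum_{A\subseteq E-e}\P[Z=A+e]\;\ell_e(A+e)=(N_e-1)\,\P[e\in F].
\]
Since $y_e(N_e-1)\le\min(Y_u,Y_v)/32$ for $e=uv$,
\[
  \sum_ey_e\,\E x_e\le\frac1{32}\,\E\sum_{uv\in F}\min(Y_u,Y_v).
\]
Root every component of $F$ and charge each edge to its child endpoint. No vertex is
charged twice, so the inner sum is at most $\sum_vY_v\le2\sum_ey_e$.
\end{proof}

\begin{proposition}\label{prop:scores}
Algorithm~\ref{alg:sample} returns a sample with $\E x_e\le1/4$ for every $e\in E$.
\end{proposition}

\begin{proof}
Given the chosen stage and everything before it, $N$ is fixed and $Z$ has the
product law of Definition~\ref{def:sample}. So the returned pair is a sample.

Let $\Phi$ be the sum of the priorities after the last stage. By
Lemma~\ref{lem:average}, $\E\Phi\le n^2(17/16)^J$. Write $x_e^{(j)}$ for the score
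of $e$ in stage $j$. Since $1+x\ge2^x$ on $[0,1]$,
\[
  \Phi\ge\prod_{j=1}^J\bigl(1+x_e^{(j)}\bigr)\ge2^{\sum_jx_e^{(j)}} .
\]
Jensen's inequality now gives
\[
  \E x_e=\frac1J\sum_{j=1}^J\E x_e^{(j)}\le\frac{\log\E\Phi}{J}
  \le\frac{2\log n}{J}+\log\frac{17}{16}\le\frac18+\frac18 . \qedhere
\]
\end{proof}

The samples do not depend on the current tree, so all of them can be generated
before the walk starts.

\begin{algo}[Random tree sampling in BCC]\label{alg:main}
Let $R=\lceil\log(2n/\eps)\rceil$.
\begin{enumerate}
\item Compute $T_0$ by Lemma~\ref{lem:initial}.
\item Run $R$ independent copies of Algorithm~\ref{alg:sample} side by side. If in
  some stage a vertex has more than $128R$ announcements to make over all copies, it
  broadcasts \emph{overflow} instead. In that case everyone stops and the output is
  $T_0$.
\item Machine $1$ picks the returned stage of each copy. It takes $R$ steps from
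  $T_0$, using one copy for each step, and outputs $T_R$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:load}
Overflow has probability at most $\eps/2$.
\end{lemma}

\begin{proof}
Consider the process with no limit on announcements. Fix a vertex $v$ and a stage,
and condition on the earlier stages of all copies. In each copy,
\[
  \sum_{e\text{ owned by }v}\frac1{N_e}\le\frac{32}{Y_v}\sum_{e\ni v}y_e
  \le\frac{32(Y_v+1)}{Y_v}\le64 .
\]
So the total number $L$ of announcements by $v$ is a sum of independent indicators
with mean at most $64R$. Hence $\E2^L\le\exp(64R)$, and Markov's inequality gives
$\P[L>128R]\le\exp(64R)\,2^{-128R}\le2^{-3R}$. Since $2^R\ge2n/\eps\ge4n$ and
$J\le16n\le2^{2R}$, a union bound over vertices and stages gives
$nJ2^{-3R}\le n2^{-R}\le\eps/2$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Algorithm~\ref{alg:main}. Every edge of $T_0$ and of the sets $Z$ has been
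announced, and so every edge of every later tree has been announced too. Machine $1$
can therefore compute the weights $c_e$ needed in each step, and the walk requires
no communication. The output is always a spanning tree.

Without the limit on announcements, Propositions~\ref{prop:mixing}
and~\ref{prop:scores} put the output within distance $n2^{-R}\le\eps/2$ of $\mu$.
By Lemma~\ref{lem:load}, the limit changes the output with probability at most
$\eps/2$. Hence $\dTV(\mu,\mu')\le\eps$.

In one stage, a machine broadcasts $R$ integers $Y_v$ and at most $128R$ edges,
listed copy by copy with $R$ separators. This is $O(R\log(nU))$ bits, so we allot
$O(R\log(nU)/\log n)$ rounds to each stage. There are $J=O(\log n)$ stages.
Including Lemma~\ref{lem:initial}, the total is
$O(R\log(nU))=O(\log(n/\eps)\log(nU))$ rounds.
\end{proof}

\begin{remark}[Giving the tree to every machine]\label{rem:all}
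Every machine can compute the conditional law of the output given the broadcasts.
Let the machines jointly broadcast $b=\lceil n\log n+\log(1/\eps)\rceil$ fair bits,
which takes $O(\log(n/\eps))$ rounds. Reading these bits as a number in $[0,1)$, they
all select the same tree by inverting the cumulative distribution function in a
fixed order. This changes each of at most $n^{n-2}$ probabilities by at most
$2^{-b}$, adding error at most $\eps$. Replacing $\eps$ by $\eps/2$ throughout gives
Theorem~\ref{thm:main} with the output known to all machines.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ald90} D.~Aldous. The random walk construction of uniform spanning trees
and uniform labelled trees. \emph{SIAM J. Discrete Math.}, 1990.

\bibitem{AD20} N.~Anari and M.~Derezi\'nski. Isotropy and log-concave polynomials:
accelerated sampling and high-precision counting of matroid bases. \emph{FOCS}, 2020.

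\bibitem{AH26} N.~Anari and A.~Haqi. Fast spanning tree sampling in Broadcast
Congested Clique. arXiv:2603.25018, 2026.

\bibitem{ALOVV21} N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant, and T.-D.~Vuong.
Log-concave polynomials IV: approximate exchange, tight mixing times, and
near-optimal sampling of forests. \emph{STOC}, 2021.

\bibitem{ALV22} N.~Anari, Y.~P.~Liu, and T.-D.~Vuong. Optimal sublinear sampling of
spanning trees and determinantal point processes via average-case entropic
independence. \emph{FOCS}, 2022. arXiv:2204.02570.

\bibitem{AHK12} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update
method: a meta-algorithm and applications. \emph{Theory of Computing}, 2012.

\bibitem{Bro89} A.~Broder. Generating random spanning trees. \emph{FOCS}, 1989.

\bibitem{CF24} X.~Chen and W.~Feng. Rapid mixing via coupling independence for spin
systems with unbounded degree. arXiv:2407.04672, 2024.

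\bibitem{CFYZ21} X.~Chen, W.~Feng, Y.~Yin, and X.~Zhang. Rapid mixing of Glauber
dynamics via spectral independence for all degrees. \emph{FOCS}, 2021.

\bibitem{CN85} N.~Chiba and T.~Nishizeki. Arboricity and subgraph listing
algorithms. \emph{SIAM J. Comput.}, 1985.

\bibitem{Cla95} K.~L.~Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J. ACM}, 1995.

\bibitem{CLMMPS15} M.~B.~Cohen, Y.~T.~Lee, C.~Musco, C.~Musco, R.~Peng, and
A.~Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.

\bibitem{DKO14} A.~Drucker, F.~Kuhn, and R.~Oshman. On the power of the congested
clique model. \emph{PODC}, 2014.

\bibitem{FM92} T.~Feder and M.~Mihail. Balanced matroids. \emph{STOC}, 1992.

\bibitem{FdV22} S.~Forster and T.~de Vos. The Laplacian paradigm in the Broadcast
Congested Clique. \emph{PODC}, 2022.

\bibitem{HKTZZ19} J.~Holm, V.~King, M.~Thorup, O.~Zamir, and U.~Zwick. Random
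$k$-out subgraph leaves only $O(n/k)$ inter-component edges. \emph{FOCS}, 2019.
arXiv:1909.11147.

\bibitem{KKO21} A.~R.~Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved
approximation algorithm for metric TSP. \emph{STOC}, 2021.

\bibitem{KS18} R.~Kyng and Z.~Song. A matrix Chernoff bound for strongly Rayleigh
distributions and spectral sparsifiers from a few random spanning trees.
\emph{FOCS}, 2018.

\bibitem{LP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{PRS25} S.~V.~Pemmaraju, S.~Roy, and J.~Z.~Sobel. Sublinear-time sampling of
spanning trees in the Congested Clique. \emph{PODC}, 2025. arXiv:2411.13334.

\bibitem{Sch18} A.~Schild. An almost-linear time algorithm for uniform random
spanning tree generation. \emph{STOC}, 2018.

\bibitem{Wil96} D.~B.~Wilson. Generating random spanning trees more quickly than the
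cover time. \emph{STOC}, 1996.

\end{thebibliography}

\end{document}
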